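# Generalized List Decoding over Noisy Adversarial Channels, without Ramsey Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Budkuley and Jaggi characterized when positive-rate $(L-1)$-list decodable codes exist for an adversarial channel with a deterministic law. We extend the characterization to every finite stochastic channel law and prove it at the Plotkin point itself. We also determine the exact optimal error probability at small positive rates. At distance $\varepsilon$ above the Plotkin point, we replace their tower-type bound on the code size by $\exp(O(\varepsilon^{-2}))$. For unique decoding we obtain $\exp(O(\varepsilon^{-1}\log\varepsilon^{-1}))$. For every $L$, some channel admits codes of size $\exp(\Omega(\varepsilon^{-1}))$. The main tool is that any code of size $M$ has an $\varepsilon$-equicoupled subcode of size $M^{\Omega(\varepsilon^2)}$, up to a constant factor. This exponent is optimal up to a logarithm.

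## 1. Warmup

Alice transmits $n$ bits. James sees them and flips at most $pn$. Each bit is then flipped again, independently, with probability $\delta<1/2$. Bob must output at most $\ell$ messages, one of which should be Alice's.

When $\delta=0$ this is a packing problem. Positive rate is possible for $\ell=1,2$ exactly when $p<1/4$, and for $\ell=3$ exactly when $p<5/16$ [Plo60, Bli86].

When $\delta>0$, every output can arise from every codeword, so James has to make output *distributions* coincide. Our results say what he can achieve. For $1/4\le p<5/16$ and any $\delta<1/2$, the best asymptotic error probability at small positive rates is
$$\tfrac23\quad(\ell=1),\qquad \tfrac13\quad(\ell=2),\qquad 0\quad(\ell=3).$$
The endpoint $p=1/4$ is included. Section 12 derives these numbers from a criterion for general channels.

## 2. Introduction

In a general adversarial channel, James chooses a state sequence after seeing the codeword. The types of the codeword and of the state sequence are subject to convex constraints. The main theorem of Zhang, Budkuley and Jaggi [ZBJ20] states that positive rate is possible with list size $L-1$ if and only if some completely positive tensor of order $L$, with an admissible marginal, is not confusable. The threshold at which this fails is called the *Plotkin point*.

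That result has three limitations.

1. The output must be a deterministic function of the input and the state. Removing this assumption is the first open problem in [ZBJ20].
2. The proof of the converse uses a positive distance between the completely positive tensors and the non-confusable ones. It therefore does not cover the Plotkin point itself.
3. The bound on the code size is a hypergraph Ramsey number, which is of tower type.

## 3. Contributions

1. **The criterion for all channel laws** (Theorems 3 and 4). We define confusability for an arbitrary stochastic law and prove the criterion with no gap assumption. It holds for exact state constraints with nonempty interior, and for arbitrary convex constraints with vanishing slack.
2. **The exact error probability** (Corollary 10). If $L^*$ is the least list size that permits positive rate, the optimal error with list size $\ell<L^*$ at small rates is $1-\ell/L^*$.
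3. **A single-exponential Plotkin bound** (Theorems 5 and 13). The largest possible code size at margin $\varepsilon$, over all channels with given $L$ and sufficiently large fixed alphabets, satisfies
$$\Omega(\varepsilon^{-1})\le\log M\le\begin{cases}O(\varepsilon^{-1}\log(2/\varepsilon)),&L=2,\\ O(\varepsilon^{-2}),&L\ge3.\end{cases}$$
This determines the exponent for $L=2$. We do not determine it for $L\ge3$.
4. **Equicoupled subcodes of polynomial size** (Theorem 6 and Proposition 12). In particular, positive-rate codes have $\varepsilon$-equicoupled subcodes of positive rate.
5. **An upper bound on capacity** below the Plotkin point (Corollary 11).

## 4. Overview of techniques

We replace Ramsey's theorem by one optimization. Its maximizer gives a distribution on the code that has no heavy atom and is subgaussian about its mean. Independent samples from this distribution have joint type close to a single completely positive tensor, so symmetric and asymmetric cases need not be separated. The step is a form of the Gibbs variational principle. It is close in spirit to correlation rounding and entropy-efficient decompositions [BRS11, Eld20], and to the passage to spread families in [ALWZ21].

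For $L=2$ we weight pairs of codewords exponentially by their agreement. Complete positivity of the weights controls the symmetric part of the joint type. Positive semidefiniteness of a complex perturbation controls the antisymmetric part. The use of positive kernels goes back to Delsarte [Del73], and related kernel arguments appear in [BBC+24, NT26].

To reach the Plotkin point, we make many codewords agree on $n^{2/3}$ coordinates, as in the classical shortening argument. What James saves on those coordinates pays for all approximation errors.

## 5. Prior work

**Kiefer–Wolfowitz [KW62] and Csiszár–Körner [CK81].** These works study unique decoding under maximal error without state constraints. The first characterizes positivity of the capacity. Our decoder is a joint-type test in the style of the second.

**Wang–Budkuley–Bogdanov–Jaggi [WBBJ19] and Yadav et al. [YAZ+22].** The first paper introduced the completely positive criterion for $L=2$ and deterministic laws, with a converse when the inclusion is strict. It bounds by $\exp(O(1/\alpha))$ the size of a code that is already equicoupled with asymmetry $\alpha$. A Ramsey step precedes this bound. The second paper characterizes positivity for general omniscient channels and gives an Elias–Bassalygo bound. We claim no priority for the case $L=2$ of the criterion or of the capacity bound.

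**Zhang–Budkuley–Jaggi [ZBJ20].** This is the closest work. We use its framework and its time-sharing construction. Its extraction of nearly symmetric subcodes relies on Ramsey's theorem, as do the related results in [Kom90, BD19].

**Alon–Bukh–Polyanskiy [ABP19] and Resch–Yuan–Zhang [RYZ23].** For Hamming errors, the size at distance $\varepsilon$ above the Plotkin point is $\Theta(1/\varepsilon)$ when $q\ge3$ or $L$ is even. It is $\Theta(\varepsilon^{-3/2})$ when $(q,L)=(2,3)$. Theorem 13 shows that no polynomial bound extends to general channels.

## 6. Organization of the paper

Sections 7 and 8 set up the problem. Sections 9 and 10 prove achievability and the converse. Section 11 shows how far the converse is optimal, Section 12 returns to the warmup, and Section 13 lists what remains open.

## 7. Notation and preliminaries

Logarithms are natural. We write $\Delta(\mathcal Z)$ for the distributions on a finite set $\mathcal Z$, and $\|\cdot\|$ for the $\ell_1$ norm. "Within $t$" always refers to this norm. The joint type of words $x_1,\dots,x_L$ is $\tau_{x_1,\dots,x_L}$. Families of words are indexed and may contain repetitions, and "distinct" refers to the indices. Throughout, $q=|\mathcal X|\ge2$ and $L\ge2$.

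Let $\mathsf{CP}^L$ be the convex hull of $\{p^{\otimes L}:p\in\Delta(\mathcal X)\}$. Its elements are the *completely positive* distributions. They are symmetric, so each has a single one-letter marginal. Let $\mathsf{CP}^L(\Gamma)$ consist of those with marginal in $\Gamma$.

**Lemma 1.** If $\tau$ is the type of $n$ independent random elements of $\mathcal Z$, then
$$\Pr[\|\tau-\mathbb E\tau\|>t]\le2^{|\mathcal Z|}e^{-nt^2/2}.$$

*Proof.* Apply Hoeffding's inequality to $\tau(B)$ for each $B\subseteq\mathcal Z$. ∎

**Lemma 2.** Let $P'\in\mathsf{CP}^L$ have marginal $p'$, and let $p\in\Delta(\mathcal X)$. Some $P\in\mathsf{CP}^L$ has marginal $p$ and satisfies $\|P-P'\|\le L\|p-p'\|$.

*Proof.* A maximal coupling gives a channel that maps $p'$ to $p$ and changes the symbol with probability $\|p-p'\|/2$. Apply it independently to the $L$ coordinates of $P'$. This preserves complete positivity. ∎

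## 8. Basic definitions

A *channel* consists of finite alphabets $\mathcal X,\mathcal S,\mathcal Y$, a memoryless law $W(y|x,s)$, and nonempty compact convex sets $\Gamma\subseteq\Delta(\mathcal X)$ and $\Lambda\subseteq\Delta(\mathcal S)$. Codewords must have type in $\Gamma$. Since types are rational, we may assume that $\Gamma$ is the closure of its rational points.

We treat two conventions for the state constraint.

- **(E)** $\Lambda$ has nonempty interior in $\Delta(\mathcal S)$, and $s\in\mathcal S^n$ is *admissible* if $\tau_s\in\Lambda$.
- **(V)** $\Lambda$ is arbitrary, and $s$ is *admissible* if $\tau_s$ is within $\delta_n$ of $\Lambda$. Here $\delta_n\to0$ and $\sqrt n\,\delta_n\to\infty$.

Some convention of this kind is needed. If $\Lambda$ is a single irrational point, no sequence meets it exactly.

A *code with list size $\ell$* consists of $M$ codewords and a possibly randomized decoder that outputs at most $\ell$ messages. Let $e_m$ be the maximum, over admissible $s$, of the probability that $m$ is not output when $x_m$ is sent. Let $\bar e$ be the average of the $e_m$. The capacity $C_\ell$ is the supremum of the rates $\frac1n\log M$ attainable with $\bar e\to0$ along infinitely many blocklengths.

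**Definition (confusability).** For $\Lambda'\subseteq\Delta(\mathcal S)$, a distribution $P\in\Delta(\mathcal X^L)$ belongs to $\mathcal K^L(\Lambda')$ if there are $\nu_1,\dots,\nu_L\in\Delta(\mathcal X^L\times\mathcal S)$ such that:

1. each $\nu_i$ has $\mathcal X^L$-marginal $P$ and $\mathcal S$-marginal in $\Lambda'$;
2. for all $a\in\mathcal X^L$ and $y\in\mathcal Y$, the sum $\sum_s\nu_i(a,s)W(y|a_i,s)$ does not depend on $i$.

The set $\mathcal K^L(\Lambda)$ is compact, being a projection of a compact set.

*Remark.* For deterministic $W$ this is the notion of [ZBJ20]. To see this, glue the distributions $\nu_i(a,s)W(y|a_i,s)$ along their common $(a,y)$-marginal. For stochastic $W$ the two notions differ. The definition in [ZBJ20] constrains only each triple $(x_i,s_i,y)$. It would call two independent uniform words confusable over a binary symmetric channel with crossover $1/4$ and no adversary.

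**Definition (margin).** James has *margin* $\varepsilon$ if $\mathsf{CP}^L(\Gamma)\subseteq\mathcal K^L(\Lambda')$ for a set $\Lambda'$ such that every distribution within $\varepsilon$ of $\Lambda'$ lies in $\Lambda$.

## 9. Achievability

**Theorem 3 (Achievability).** Assume (E) or (V), and suppose that $\mathsf{CP}^L(\Gamma)\not\subseteq\mathcal K^L(\Lambda)$. There is $R>0$ such that, for infinitely many $n$, some code of rate at least $R$ and list size $L-1$ has $\max_m e_m\le e^{-\Omega(n)}$. If $W$ is deterministic, the error is zero.

*Proof.* Choose $P\in\mathsf{CP}^L(\Gamma)\setminus\mathcal K^L(\Lambda)$. Write
$$P=\sum_{u\in\mathcal U}Q(u)\,Q(\cdot|u)^{\otimes L}$$
with $\mathcal U$ finite and $Q\in\Delta(\mathcal U\times\mathcal X)$. The right side is continuous in $Q$. Replace the $\mathcal X$-marginal of $Q$ by a nearby rational point of $\Gamma$, and the conditionals $Q(u|x)$ by nearby rational ones. Since $\mathcal K^L(\Lambda)$ is closed, we may thus assume that $Q$ is rational.

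There is $\eta>0$ for which the following configuration does not exist:

$(*)$ distributions $\nu_1,\dots,\nu_L$ with a common $\mathcal X^L$-marginal within $\eta$ of $P$, with $\mathcal S$-marginals within $\eta$ of $\Lambda$, and with all the distributions $\sum_s\nu_i(a,s)W(y|a_i,s)$ within $\eta$ of a single $V\in\Delta(\mathcal X^L\times\mathcal Y)$.

Otherwise a limit point as $\eta\to0$ would show that $P\in\mathcal K^L(\Lambda)$.

*Codebook.* Let $n$ be a large multiple of the denominators of $Q$. Split the coordinates into chunks of lengths $nQ(u)$. Draw $M=\lfloor e^{n\eta^2/(4L)}\rfloor$ independent words with independent entries, using $Q(\cdot|u)$ on chunk $u$. Condition each word on having exactly type $Q(\cdot|u)$ on every chunk $u$. This event has probability at least $(n+1)^{-q|\mathcal U|}$, and it puts the type of the word in $\Gamma$.

By Lemma 1, the probability that some $L$ distinct words have joint type farther than $\eta$ from $P$ is at most
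$$M^L(n+1)^{Lq|\mathcal U|}\,2^{q^L}e^{-n\eta^2/2}=o(1).$$
Fix a codebook for which this does not happen.

*Decoder.* Given $y$, keep a message $m_1$ if it passes the following test. For all distinct messages $m_2,\dots,m_L\ne m_1$, there must be an admissible $s$ such that $\tau_{x_{m_1},\dots,x_{m_L},s,y}$ is within $\eta$ of the distribution
$$(a,s',y')\mapsto\tau_{x_{m_1},\dots,x_{m_L},s}(a,s')\,W(y'|a_1,s').$$

For the true message and the true state sequence, this distribution is the mean of the joint type. By Lemma 1, the true message is lost with probability $O(M^{L-1}e^{-n\eta^2/2})=e^{-\Omega(n)}$. For deterministic $W$ it is never lost.

Suppose $L$ messages with words $x_1,\dots,x_L$ were kept. Testing each against the others gives admissible sequences $s_1,\dots,s_L$. For large $n$, the choices $\nu_i=\tau_{x_1,\dots,x_L,s_i}$ and $V=\tau_{x_1,\dots,x_L,y}$ form the configuration $(*)$. So at most $L-1$ messages are kept. ∎

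## 10. Converse

**Theorem 4 (Converse).** Assume (E) or (V), and suppose that $\mathsf{CP}^L(\Gamma)\subseteq\mathcal K^L(\Lambda)$. For every $R>0$, all codes of rate at least $R$ and list size $\ell$ satisfy
$$\bar e\ge1-\ell/L-o(1).$$
Under (E), the same holds for all codes with $M\ge\exp(Cn^{2/3})$, where $C$ depends only on the channel and $L$.

Theorems 3 and 4 together give
$$C_{L-1}>0\iff\mathsf{CP}^L(\Gamma)\not\subseteq\mathcal K^L(\Lambda).$$

**Theorem 5 (Plotkin bound).** Suppose James has margin $\varepsilon\in(0,1]$ and $n\varepsilon^2\ge18\log(2^{|\mathcal S|+2}L)$. Every code with list size $L-1$ and $\bar e\le1/(2L)$ satisfies
$$\log M=O(Lq^{L+1}\varepsilon^{-2}).$$
If $L=2$, then $\log M=O_q(\varepsilon^{-1}\log(2/\varepsilon))$.

### 10.1 Equicoupled subcode extraction

**Theorem 6.** Let $x_1,\dots,x_M\in\mathcal X^n$ with $M\ge2$. There is $P\in\mathsf{CP}^L$, whose marginal is a convex combination of the types $\tau_{x_i}$, with the following property. For each $0<\varepsilon\le2$, there is a subfamily of
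$$m=\left\lfloor2^{-q^L/L}\,M^{\varepsilon^2/(4qL^2)}\right\rfloor$$
words in which every $L$ distinct members, in any order, have joint type within $\varepsilon$ of $P$.

*Proof.* Give $\mathbb R^{[n]\times\mathcal X}$ the inner product $\langle f,g\rangle=\frac1n\sum_{j,a}f(j,a)g(j,a)$, with norm $|\cdot|$. Put $\phi_i(j,a)=\mathbf 1[x_i(j)=a]$ and $T=\frac14\log M$. The function
$$\Psi(\mu)=\log\sum_{i=1}^Me^{2T\langle\mu,\phi_i\rangle}-T|\mu|^2$$
tends to $-\infty$ at infinity. Let $\mu$ be a global maximizer, and let $\pi$ be the distribution on $[M]$ with $\pi_i\propto e^{2T\langle\mu,\phi_i\rangle}$.

Stationarity gives $\mu=\sum_i\pi_i\phi_i$. Hence each $\mu(j,\cdot)$ is a distribution and $0\le\langle\mu,\phi_i\rangle\le1$. It follows that
$$\pi_i\le e^{2T}/M=M^{-1/2}.\tag{1}$$
For any $h$, the inequality $\Psi(\mu+h/(2T))\le\Psi(\mu)$ rearranges to
$$\mathbb E_{i\sim\pi}\,e^{\langle h,\phi_i-\mu\rangle}\le e^{|h|^2/(4T)}.\tag{2}$$

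Set $P=\frac1n\sum_j\mu(j,\cdot)^{\otimes L}$. Its marginal is $\sum_i\pi_i\tau_{x_i}$.

Draw $i_1,\dots,i_L$ independently from $\pi$, and let $\tau$ be the joint type of the corresponding words. Fix $Q\in\{\pm1\}^{\mathcal X^L}$. Replacing the factors $\mu$ by $\phi_{i_1},\phi_{i_2},\dots$ one at a time gives
$$\sum_aQ(a)\big(\tau(a)-P(a)\big)=\sum_{r=1}^L\langle h_r,\phi_{i_r}-\mu\rangle,$$
where
$$h_r(j,b)=\sum_{b_{r+1},\dots,b_L}Q\big(x_{i_1}(j),\dots,x_{i_{r-1}}(j),b,b_{r+1},\dots,b_L\big)\prod_{t>r}\mu(j,b_t).$$

The vector $h_r$ depends only on $i_1,\dots,i_{r-1}$. Its entries lie in $[-1,1]$, so $|h_r|^2\le q$. Apply (2) conditionally for $r=L,L-1,\dots,1$. The moment generating function of the sum at $\lambda$ is then at most $e^{Lq\lambda^2/(4T)}$. Chernoff's bound and a union bound over $Q$ give
$$\Pr[\|\tau-P\|>\varepsilon]\le2^{q^L}e^{-T\varepsilon^2/(qL)}=2^{q^L}M^{-\varepsilon^2/(4qL)}.\tag{3}$$

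Now draw $m$ indices independently from $\pi$. By (3), some $L$ of them violate the conclusion with probability at most $1/L!\le1/2$. Their order is irrelevant because $P$ is symmetric. Since $m\le M^{1/8}$, (1) shows that two indices coincide with probability less than $1/2$. So some outcome has neither defect. ∎

Define $N_L(\zeta)$ as the least $N$ with the following property. In every blocklength, any $N$ words include $L$ distinct ones whose joint type is within $\zeta$ of some $P\in\mathsf{CP}^L$, where the marginal of $P$ is a convex combination of the types of the $N$ words. Since $L\log L\le q^L$, Theorem 6 gives
$$N_L(\zeta)\le\left\lceil\exp(8Lq^{L+1}\zeta^{-2})\right\rceil\qquad(0<\zeta\le2).\tag{4}$$

### 10.2 A sharper bound for pairs

**Theorem 7.** For $0<\zeta\le1$, we have $\log N_2(\zeta)=O_q(\zeta^{-1}\log(2/\zeta))$.

*Proof.* Take $M$ words, with $M$ large in terms of $q$. Put
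$$T=\frac{\log M}{4q},\qquad D=\binom q2,\qquad m=\lceil2q^2\log(3T)\rceil.$$
Regard $G_{kl}=\tau_{x_k,x_l}$ as a $q\times q$ matrix, and write $\langle A,G\rangle=\sum_{a,b}A(a,b)G(a,b)$.

Draw $(k,l)\in[M]^2$ with probability proportional to $\exp(2qT\operatorname{tr}G_{kl})$, and let $G=G_{kl}$. All weights lie in $[1,e^{2qT}]$, so
$$\Pr[k=l]\le e^{2qT}/M=e^{-2qT}.\tag{5}$$

Call a matrix *completely positive* if it is a sum of matrices $vv^\top$ with $v\ge0$. In each dimension these matrices form a closed convex cone. The cone is closed under entrywise products, and hence under entrywise exponentials. Let $\mathcal C$ be this cone in dimension $q$.

*Step 1: the symmetric part.* Let $\mathcal Q$ be the set of symmetric matrices $Q$ with entries in $[-1,1]$ such that $v^\top Qv\ge0$ for all $v\ge0$. We claim that
$$\mathbb E\,e^{-T\langle Q,G\rangle}\le1\qquad(Q\in\mathcal Q).\tag{6}$$

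For $t\in[0,1]$ let $A_t=2qI+J-tQ$, where $J$ is the all-ones matrix. The matrix $A_t$ is symmetric, nonnegative and diagonally dominant. It is therefore a nonnegative combination of the matrices $e_ae_a^\top$ and $(e_a+e_b)(e_a+e_b)^\top$. Since
$$\langle A_t,G_{kl}\rangle=\frac1n\sum_jA_t(x_k(j),x_l(j)),$$
the $M\times M$ matrix $(\langle A_t,G_{kl}\rangle)_{k,l}$ is completely positive. Hence we can write $e^{T\langle A_t,G_{kl}\rangle}=\sum_ff(k)f(l)$ with vectors $f\ge0$. Put $v_{f,j}(a)=\sum_{k:x_k(j)=a}f(k)$. Then
$$\sum_{k,l}e^{T\langle A_t,G_{kl}\rangle}\langle Q,G_{kl}\rangle=\frac1n\sum_{f,j}v_{f,j}^\top Q\,v_{f,j}\ge0.$$
Thus $Z(t)=\sum_{k,l}e^{T\langle A_t,G_{kl}\rangle}$ is nonincreasing. Since $\langle J,G_{kl}\rangle=1$, the left side of (6) equals $Z(1)/Z(0)$. This proves the claim.

Let $G^+=(G+G^\top)/2$. By convex duality, its $\ell_1$ distance from $\mathcal C$ is $\max_{Q\in\mathcal Q}(-\langle Q,G\rangle)$. The set $\mathcal Q$ contains a $1/T$-net, in the maximum norm, of size at most $(3T)^{q^2}$. Applying (6) and Markov's inequality to this net gives
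$$\Pr\big[\operatorname{dist}(G^+,\mathcal C)>(m+1)/T\big]\le(3T)^{q^2}e^{-m}.\tag{7}$$

*Step 2: the antisymmetric part.* Let $\omega=(G(a,b)-G(b,a))_{a<b}\in\mathbb R^D$, so that $\|G-G^+\|=\|\omega\|\le1$.

For $\theta\in[-1,1]^D$, let $\Theta$ be the antisymmetric matrix with upper entries $\theta$. The Hermitian matrix $2qI+\mathrm i\Theta$ is diagonally dominant, hence positive semidefinite. So is the matrix $(\langle2qI+\mathrm i\Theta,G_{kl}\rangle)_{k,l}$. By the Schur product theorem, so is $(e^{T\langle2qI+\mathrm i\Theta,G_{kl}\rangle})_{k,l}$. Summing its entries gives
$$\psi(\theta):=\mathbb E\,e^{\mathrm iT\theta\cdot\omega}\ge0.$$
If $\|\theta\|_\infty\le1/T$, then moreover $\psi(\theta)\ge\cos1>1/2$.

Now let $\theta$ have independent coordinates, each the average of $m$ independent uniform variables on $[-1,1]$. Each coordinate has a symmetric unimodal density on $[-1,1]$. Hence $\Pr[\|\theta\|_\infty\le1/T]\ge T^{-D}$, and
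$$\mathbb E\prod_{d=1}^D\left(\frac{\sin(T\omega_d/m)}{T\omega_d/m}\right)^m=\mathbb E_\theta\,\psi(\theta)\ge\tfrac12T^{-D}.$$
The product is at most $1$ in absolute value. It is at most $e^{-m}$ when $\|\omega\|_\infty>em/T$. Therefore
$$\Pr[\|\omega\|_\infty\le em/T]\ge\tfrac12T^{-D}-e^{-m}.\tag{8}$$

*Step 3: combining the bounds.* For large $T$, the right side of (8) exceeds the sum of the right sides of (5) and (7). So there are $k\ne l$ and $B\in\mathcal C$ with
$$\|G_{kl}-B\|\le\eta:=(m+1+Dem)/T=O_q\!\left(\frac{\log T}{T}\right).$$
The distribution $B/\|B\|\in\mathsf{CP}^2$ is within $2\eta$ of $G_{kl}$, so its marginal is within $2\eta$ of $\tau_{x_k}$. Lemma 2 gives $P\in\mathsf{CP}^2$ with marginal $\tau_{x_k}$ and $\|G_{kl}-P\|\le6\eta$. Finally, $6\eta\le\zeta$ once $T$ is a sufficiently large multiple of $\zeta^{-1}\log(2/\zeta)$. ∎

### 10.3 The attack

All our converse statements follow from the next proposition.

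**Proposition 8.** Suppose $\mathsf{CP}^L(\Gamma)\subseteq\mathcal K^L(\Lambda')$. Let $0\le k<n$ be an integer, and let $\beta=k/n$, $\sigma_0\in\Delta(\mathcal S)$ and $d\in(0,2]$. Assume that:

1. every state sequence whose type is within $d$ of $(1-\beta)\Lambda'+\beta\sigma_0$ is admissible;
2. $2L\sqrt{qk}/n\le d/3$.

Then every code with $M$ words and list size $\ell$ satisfies
$$\bar e\ge1-\frac\ell L-\frac{2q^kN_L(d/3)}M-\kappa,\qquad\text{where }\kappa=2^{|\mathcal S|}e^{-nd^2/18}.$$

Put $N=N_L(d/3)$. The proposition rests on the following lemma.

**Lemma 9.** Under these assumptions, any $2q^kN$ messages include $L$ with $\sum_{i=1}^L(1-e_i)\le\ell+L\kappa$.

*Proof.* *Shortening.* Suppose $k>0$, and let $I$ be a uniformly random set of $k$ coordinates. For each word $x$, the hypergeometric variance bound gives
$$\mathbb E\|\tau_{x|I}-\tau_x\|\le\sum_a\sqrt{\tau_x(a)/k}\le\sqrt{q/k}.$$
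By Markov's inequality, there is an $I$ for which at least half of the words satisfy $\|\tau_{x|I}-\tau_x\|\le2\sqrt{q/k}$. Some $N$ of those words agree on $I$. Each of these satisfies
$$(1-\beta)\|\tau_{x|I^c}-\tau_x\|=\beta\|\tau_{x|I}-\tau_x\|\le2\sqrt{qk}/n.\tag{9}$$
If $k=0$, take $I=\emptyset$ and any $N$ words.

*Choosing the tuple.* Apply the definition of $N$ to the restrictions to $I^c$. We obtain words $x_1,\dots,x_L$ whose joint type $\tau$ on $I^c$ is within $d/3$ of some $P'\in\mathsf{CP}^L$. The marginal of $P'$ is a convex combination of the restricted types. The same combination of the full types lies in $\Gamma$. By (9), Lemma 2 and assumption 2, some $P\in\mathsf{CP}^L(\Gamma)$ satisfies
$$(1-\beta)\|\tau-P\|\le2d/3.\tag{10}$$

*The strategy.* Let $\nu_1,\dots,\nu_L$ witness that $P\in\mathcal K^L(\Lambda')$. For $a\in\operatorname{supp}P$, put $U_i(s|a)=\nu_i(a,s)/P(a)$.

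We also need $U_i$ on $\operatorname{supp}\tau\setminus\operatorname{supp}P$. Let $\bar p=\frac1L\sum_i\tau_{x_i}\in\Gamma$. The distribution $\bar p^{\otimes L}$ lies in $\mathcal K^L(\Lambda')$ and is positive on $\operatorname{supp}\tau$. On the remaining patterns, define $U_i$ in the same way from its witnesses. In both cases, $\sum_sU_i(s|a)W(\cdot|a_i,s)$ does not depend on $i$.

When $x_i$ is sent, draw the states independently. Use $U_i(\cdot|x_1(j),\dots,x_L(j))$ for $j\notin I$, and use $\sigma_0$ for $j\in I$. The words agree on $I$, so the law of the entire output is the same for every $i$.

*Admissibility.* The expected state type is
$$(1-\beta)\sum_a\tau(a)U_i(\cdot|a)+\beta\sigma_0.$$
We have $\sum_aP(a)U_i(\cdot|a)\in\Lambda'$. So by (10), the expected type is within $2d/3$ of $(1-\beta)\Lambda'+\beta\sigma_0$. By Lemma 1 and assumption 1, the states are admissible with probability at least $1-\kappa$.

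Under the common output law, message $i$ is therefore listed with probability at least $1-e_i-\kappa$. The $L$ listing probabilities sum to at most $\ell$. ∎

*Proof of Proposition 8.* Use Lemma 9 to remove disjoint $L$-tuples until fewer than $2q^kN$ messages remain. The removed messages have average success probability at most $\ell/L+\kappa$. ∎

### 10.4 Completing the proofs

*Proof of Theorem 4.* Take $\Lambda'=\Lambda$ in Proposition 8.

Under (V), take $k=0$ and $d=\delta_n$. Then $\kappa\to0$, and (4) gives $N_L(d/3)=e^{o(n)}$.

Under (E), choose $\sigma_0$ and $r\in(0,1]$ such that $\sigma_0+v\in\Lambda$ whenever $\sum_sv(s)=0$ and $\|v\|\le r$. Take $k=\lceil n^{2/3}\rceil$ and $d=\beta r$. Let $\sigma\in\Lambda$. A distribution within $d$ of $(1-\beta)\sigma+\beta\sigma_0$ equals $(1-\beta)\sigma+\beta(\sigma_0+v)$ for such a $v$. It lies in $\Lambda$ by convexity, so assumption 1 holds. Assumption 2 holds once $k\ge36L^2q/r^2$.

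Since $d\ge rn^{-1/3}$, we have $\kappa=e^{-\Omega(n^{1/3})}$. By (4), we also have $2q^kN_L(d/3)=\exp(O(n^{2/3}))$. ∎

*Proof of Theorem 5.* Take $k=0$, $d=\varepsilon$, and $\Lambda'$ from the definition of margin. Then $\kappa\le1/(4L)$, and Proposition 8 gives $M\le8L\,N_L(\varepsilon/3)$. Apply (4), or Theorem 7 when $L=2$. ∎

Summing out the last coordinate shows that the inclusion $\mathsf{CP}^L(\Gamma)\subseteq\mathcal K^L(\Lambda)$ for one value of $L$ implies it for all smaller values. Let $L^*$ be the largest $L\ge2$ for which it holds. Put $L^*=1$ if there is none, and $L^*=\infty$ if it always holds.

**Corollary 10.** Fix $\ell$. For all sufficiently small $R>0$, the least value of $\bar e$ among codes of rate at least $R$ and list size $\ell$ has limit inferior $\max\{0,1-\ell/L^*\}$ as $n\to\infty$.

*Proof.* Theorem 4 gives the lower bound. If $L^*<\infty$, use Theorem 3 with $L=L^*+1$. Whenever the resulting list has more than $\ell$ members, output $\ell$ of them uniformly at random. ∎

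**Corollary 11.** Suppose $\mathsf{CP}^L(\Gamma)\subseteq\mathcal K^L(\Lambda')$ with $\Lambda'$ compact. Let $0<\gamma<1$ and $\sigma_0\in\Delta(\mathcal S)$. If $(1-\gamma)\Lambda'+\gamma\sigma_0$ lies in the interior of $\Lambda$ relative to $\Delta(\mathcal S)$, then $C_{L-1}\le\gamma\log q$.

*Proof.* Apply Proposition 8 with $k=\lceil\gamma n\rceil$ and a sufficiently small constant $d$. ∎

## 11. Rethinking the converse

### 11.1 The extraction exponent is nearly optimal

We use the following theorem of Alon [Alo09]. Suppose a real $m\times m$ matrix has unit diagonal and off-diagonal entries at most $\delta$ in absolute value, where $m^{-1/2}\le\delta<1/4$. Then its rank is $\Omega\big(\log m/(\delta^2\log(1/\delta))\big)$.

**Proposition 12.** Fix $L$ and $0<\varepsilon<1/20$. There are binary codes of arbitrarily large size $M$ in which every subfamily as in Theorem 6 has size $M^{O(\varepsilon^2\log(1/\varepsilon))}$.

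*Proof.* Take a Gilbert–Varshamov code with relative distance at least $1/4$ and $M=e^{\Omega(n)}$. In a subfamily of size $m\ge L$, all relative distances $d_{kl}$ with $k\ne l$ are within $\varepsilon$ of one number $\rho\ge1/5$. The matrix $(1-d_{kl}/\rho)_{k,l}$ has unit diagonal, off-diagonal entries at most $5\varepsilon$ in absolute value, and rank at most $n+1$. So either $m\le\varepsilon^{-2}$, or Alon's theorem gives $\log m=O(n\varepsilon^2\log(1/\varepsilon))$. ∎

### 11.2 Exponentially large codes above the Plotkin point

**Theorem 13.** Fix $L\ge2$ and put $b=L!/L^L$. There is a deterministic channel with $3L$ inputs and one cost constraint that has the following property. For $0<\varepsilon<b$, the budget $b+\varepsilon$ gives James margin $\varepsilon$. Yet for infinitely many $n$ there is a zero-error code with list size $L-1$ and size $2^{\lceil b/\varepsilon\rceil-1}$.

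*Proof.* *The channel.* Let $\mathcal X=[L]\times\mathbb Z_3$ and $\Gamma=\Delta(\mathcal X)$. Let $\chi(z,z')\in\{-1,0,1\}$ be the representative of $z'-z$ modulo $3$. The output alphabet is the disjoint union of $[L]$, $\mathbb Z_3^L$ and $\mathcal X$. There are two kinds of state.

- A state $v\in[L]$ costs $0$. On input $(u,z)$ with $u\ne v$, it produces the output $v$.
- A state $(u,w)\in[L]\times\mathbb Z_3^L$ costs $1+\frac1{L-1}\sum_{v\ne u}\chi(w_u,w_v)$. On input $(u,w_u)$, it produces the output $w$.

In all other cases the output is the input. Let $\Lambda$ consist of the distributions with mean cost at most $b+\varepsilon$, and use convention (E).

Call a column of inputs $(u_i,z_i)_{i\le L}$ *rainbow* if the $u_i$ are distinct. Any other column can be sent to a common output at no cost, by a state $v$ that is missing from the $u_i$. A rainbow column has exactly one possible common output, namely the $w$ with $w_{u_i}=z_i$ for all $i$. To produce it, word $i$ must pay
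$$1+\frac1{L-1}\sum_{i'\ne i}\chi(z_i,z_{i'}).\tag{11}$$

*The margin.* Under a symmetric distribution of columns, the $\chi$ terms cancel in expectation. Each word then pays the probability of a rainbow column. For a completely positive distribution this probability is at most $b$, by the AM–GM inequality, with equality for the uniform distribution. So $b$ is the Plotkin point. All costs lie in $[0,2]$, so an $\ell_1$ perturbation of size $\varepsilon$ changes the mean cost by at most $\varepsilon$. Hence James has margin $\varepsilon$.

*The code.* We use the familiar prefix encoding of a linear order. Let $k=\lceil b/\varepsilon\rceil-1$, and let the messages be the strings $m\in\{0,1\}^k$. Choose the following independently and uniformly:

- a level $t\in[k]$;
- a symbol $u(m)\in[L]$ for each message $m$;
- a shift $R(g)\in\mathbb Z_3$ for each binary string $g$ of length less than $k$.

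Give message $m$ the input $(u(m),z(m))$, where $z(m)=R(m_1\cdots m_{t-1})+m_t$. The codebook has one coordinate for each outcome of this experiment, repeated any fixed number of times.

Let $m<m'$ in lexicographic order, and suppose they first differ at position $t_0$. Then $\chi(z(m),z(m'))$ equals $0$ if $t<t_0$ and equals $1$ if $t=t_0$. It has mean $0$ if $t>t_0$. Its overall mean is therefore $1/k$.

Now take any $L$ distinct messages. Their column is rainbow with probability $b$, independently of the $z$ symbols. By (11), producing a common output costs the lexicographically first word at least $b(1+1/k)>b+\varepsilon$ per coordinate. So at most $L-1$ messages are consistent with any output. ∎

## 12. Sanity checks

Consider the channel of Section 1, with $p>0$. The matrix of the final random noise is invertible when $\delta<1/2$. Two output laws therefore agree after the noise exactly when they agree before it, and $\mathcal K^L(\Lambda)$ does not depend on $\delta$.

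For $L=3$, James can move each column to its majority symbol. Under a completely positive distribution, each word pays one third of the probability that the column is not constant. This is at most $1/4$.

For $L=4$ and the uniform product distribution, the average cost per word is at least
$$\tfrac14\,\mathbb E\min\{B,4-B\}=\tfrac5{16},\qquad B\sim\mathrm{Bin}(4,\tfrac12).$$
Hence $L^*=3$ for $1/4\le p<5/16$, and Corollary 10 gives the values in Section 1.

For $L=2$ and $p<1/4$, take $\Lambda'=\{\sigma:\sigma(1)\le1/4\}$ and let $\sigma_0$ be the point mass on "no flip". Corollary 11 gives $C_1\le(1-4p)\log2$, which is the classical asymptotic Plotkin bound.

## 13. Concluding remarks and open problems

The completely positive criterion governs list decoding for every finite channel law, including at the Plotkin point. Above that point, the worst-case code size is singly exponential in a power of $1/\varepsilon$. The following questions are not settled here.

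1. For $L\ge3$, is the correct bound on $\log M$ closer to $\varepsilon^{-1}$ or to $\varepsilon^{-2}$? Step 2 of Theorem 7 controls a single transposition, and we do not know how to control two at once.
2. Can the logarithmic factor in Theorem 7 be removed?
3. What is the right criterion when $\Lambda$ has empty interior and must be met exactly?
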